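\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Green series, convolutions and Demailly's strong continuity}
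\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plurisubharmonic functions, Monge-Amp\`ere mass, Demailly approximation, higher Lelong numbers, Sobolev spaces, zero mass problem}

\begin{abstract}
Kim and Rashkovskii proved that residual Monge-Amp\`ere masses converge under Demailly approximation for plurisubharmonic weights with sup-analytic singularities. We show that their condition is not necessary, and that it becomes necessary and sufficient, in the whole Cegrell class, once Green functions of ideals are replaced by series of such functions. We also identify the limit of the approximating masses in general: it is the part of the mass that convolutions detect at polynomial scales. Finally, we prove that the condition $e^\vp\in W^{s,p}$ forces convergence of the $k$-th Lelong numbers exactly when $sp>2k-2$, and that $sp>2n-2$ is the exact range for the zero mass problem.
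\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\CC^n$, $n\ge2$, be a bounded hyperconvex domain containing $0$. Let $\vp$ belong to the Cegrell class $\EE(D)$ of negative plurisubharmonic (psh) functions on which the Monge-Amp\`ere operator is defined. The basic examples are \emph{psh weights}, that is, psh functions locally bounded outside $0$. For $1\le k\le n$, let $L_k(\vp)$ be the Lelong number of $(dd^c\vp)^k$ at $0$. Thus $L_n(\vp)$ is the residual mass $(dd^c\vp)^n(\{0\})$. The Demailly approximants $\vp_m$ \cite{D92} have analytic singularities of type $\JJ(m\vp)^{1/m}$, where $\JJ$ denotes the multiplier ideal. The limit
\begin{equation}\label{Lambda}
\Lambda_k(\vp):=\lim_{m\to\infty}L_k(\vp_m)
\end{equation}
exists and is at most $L_k(\vp)$.

\begin{definition}[cf. \cite{KR}]
\emph{Demailly's strong continuity} holds for $\vp$ if $\Lambda_n(\vp)=L_n(\vp)$.
\end{definition}

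Boucksom, Favre and Jonsson \cite{BFJ} established this property for tame weights, in particular when $e^\vp$ is H\"older continuous. Rashkovskii \cite{R13} extended it to asymptotically analytic weights. He also showed that it amounts to the existence of analytic \emph{majorants} whose masses tend to $L_n(\vp)$. Kim and Rashkovskii \cite[Thm.~1.6]{KR}, using a theorem of Boucksom, proved it for all weights with \emph{sup-analytic singularities}. For these weights the Green function $G_\vp$ (see \S\ref{green}) is an increasing limit of maximal weights with analytic singularities, such as the multiples $cG_\mfa$ of Green functions of ideals.

The property fails in general, by an example of C.~Li \cite{Li}. L.~Li and Xia \cite{LX} recently found a weight with $L_1(\vp)=0<L_n(\vp)$, which also disproves the weaker zero mass conjecture of Guedj and Rashkovskii.

Our first result turns the theorem of Kim and Rashkovskii into a characterization. Write $e(\mfa)$ for the Samuel multiplicity of an ideal $\mfa\subset\OO_{\CC^n,0}$ of finite colength. By a \emph{Green series} we mean a function
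\[
S=\sum_{i\ge1}c_i\,G_{\mfa_i},\qquad\text{where } c_i\ge0\ \text{ and }\ \sum_{i\ge1}c_i\,e(\mfa_i)^{1/n}<\infty .
\]

\begin{theorem}\label{A}
Let $\vp\in\EE(D)$. Demailly's strong continuity holds for $\vp$ if and only if $G_\vp$ is almost everywhere the limit of an increasing sequence of Green series.
\end{theorem}

Sup-analytic singularities correspond to series with one term. Infinite series are needed, even for weights bounded below by $2\log|z|$: see Example~\ref{strict}. We also deduce that strong continuity is preserved by sums and maxima, a question left open in \cite[\S5.2]{KR} (Corollary~\ref{stable}).

Next we describe $\Lambda_k(\vp)$ for every $\vp$, with no reference to ideals, valuations or holomorphic functions. Let $\rho_\delta$ be a standard radial smoothing kernel of radius $\delta$, let $\omega=\frac12dd^c|z|^2$, and put
\[
\nu_k(u,r)=r^{-2(n-k)}\int_{|z|<r}(dd^cu)^k\wedge\omega^{n-k}.
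\]
This quantity decreases to $L_k(u)$ as $r$ decreases to $0$.

\begin{theorem}\label{B}
For every $\vp\in\EE(D)$ and $1\le k\le n$,
\[
\Lambda_k(\vp)=\lim_{N\to\infty}\liminf_{r\to0}\nu_k(\vp*\rho_{r^N},r)
=\lim_{N\to\infty}\limsup_{r\to0}\nu_k(\vp*\rho_{r^N},r).
\]
\end{theorem}

Letting first $N\to\infty$ and then $r\to0$ gives $L_k(\vp)$ instead. So \emph{strong continuity holds precisely when the two limits commute for $k=n$}. The estimate behind this formula also determines how much regularity forces convergence.

\begin{theorem}\label{C}
Let $2\le k\le n$, $s>0$ and $1\le p\le\infty$.
\begin{enumerate}
\item Suppose that $sp>2k-2$. If $\vp\in\EE(D)$ and either $\vp$ or $e^{c\vp}$, for some $c>0$, belongs to the Sobolev space $W^{s,p}$ near $0$, then
\[
0\le L_k(\vp)-L_k(\vp_m)\le C/m\qquad(m\ge1).
\]
\item Suppose that $sp\le 2k-2$. Then there is a psh weight $\vp$, smooth outside $0$, with $e^\vp\in W^{s,p}$ near $0$ and $\Lambda_k(\vp)<L_k(\vp)$. For $k=n$, one can have $L_1(\vp)=0<L_n(\vp)$.
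\end{enumerate}
\end{theorem}

The H\"older case treated in \cite{BFJ} covers the range $sp>2n$. The rate $1/m$ cannot be improved, as $\vp=\log|z|$ shows. By Skoda's theorem, $L_1(\vp)=0$ implies $\Lambda_n(\vp)=0$, so we obtain the following.

\begin{corollary}\label{zero}
The implication $L_1(\vp)=0\Rightarrow L_n(\vp)=0$ holds for all psh weights with $e^\vp\in W^{s,p}$ near $0$ if and only if $sp>2n-2$.
\end{corollary}

For instance, strong continuity and the zero mass property hold if $\nabla\vp\in L^p$ for some $p>2n-2$, or if $\Delta\vp\in L^p$ for some $p>n-1$. Both fail at the two endpoints (see \S\ref{sharp}). In dimension two, the Cegrell class consists of the negative psh functions in $W^{1,2}_{\rm loc}$ \cite{B04}, so any gain over the automatic exponent is enough. For other sufficient conditions in the zero mass problem, see \cite{HLX}, \cite{DL}.

Pham \cite{P} has recently developed a metric theory of the local Cegrell class. It treats the masses of analytic approximants and the least mass compatible with given multiplier ideals, including the case of equality \cite[\S4.4, \S5.1]{P}. Our Section~3 is close to this work in spirit: Lemma~\ref{colon} is a version for ideals of \cite[Thm.~3.9]{P}, and we claim no priority for Corollary~\ref{stable}. The analogous stability of $\mathcal I$-good singularities on compact manifolds is known \cite{X}. The examples in Theorem~\ref{C}~(2) are built on those of \cite{Li} and \cite{LX}; what we add is their critical regularity.

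Section~2 collects the facts that we quote. Theorem~\ref{A} is proved in Section~3. Section~4 contains the main integral estimate and the proof of Theorem~\ref{B}, and Section~5 is devoted to Theorem~\ref{C}. The last two sections do not depend on Section~3.

\section{Residual masses and Green functions}

We use the following conventions.
\begin{itemize}
\item $dd^c=\frac i\pi\partial\bar\partial$, $B_r=\{|z|<r\}$ and $B=B_1$. The ring $\OO=\OO_{\CC^n,0}$ has maximal ideal $\mfm$, and $e(\OO)=0$. We write $|\mfa|$ for the norm of a tuple of generators of $\mfa$.
\item $\rho\ge0$ is smooth, radial, supported in $B$ and of integral $1$. We put $\rho_\delta=\delta^{-2n}\rho(\cdot/\delta)$ and $u^\delta=u*\rho_\delta$.
\item For non-integer $s$, $W^{s,p}$ is the Sobolev-Slobodeckij space (the H\"older space if $p=\infty$).
\item The constant $C$ may change from line to line.
\end{itemize}

\subsection{Cegrell classes}

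The class $\FF(D)$ consists of the decreasing limits of bounded psh functions with zero boundary values and uniformly bounded total Monge-Amp\`ere masses. A negative psh function is in $\EE(D)$ if it agrees on each compact set with a member of $\FF(D)$. This is a local condition \cite{B06}. For $u_i\in\EE(D)$ put
\[
L(u_1,\dots,u_n)=dd^cu_1\wedge\dots\wedge dd^cu_n(\{0\}).
\]
Then $L_k(u)=L(u,\dots,u,\log|z|,\dots,\log|z|)$ with $k$ copies of $u$. Also $L_n(\log|\mfa|)=e(\mfa)$ \cite[Lem.~2.1]{D09}.

\begin{proposition}[\cite{C04}, \cite{C12}, \cite{ACCH}]\label{facts}\
\begin{enumerate}
\item $\EE(D)$ and $\FF(D)$ are convex cones which contain all negative psh majorants of their members. In $\FF(D)$ one may integrate by parts, and a larger function has no larger total mass. A decreasing sequence in $\FF(D)$ with total masses at most $A$ has its limit in $\FF(D)$, with total mass at most $A$.
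\item The mixed Monge-Amp\`ere measure is multilinear on $\EE(D)$, and weakly continuous along monotone sequences converging almost everywhere in $\EE(D)$.
\item $L(u_1,\dots,u_n)\le\prod_iL_n(u_i)^{1/n}$. The same inequality holds for total masses in $\FF(D)$.
\item If $u_i\le v_i+O(1)$ near $0$, then $L(u_1,\dots,u_n)\ge L(v_1,\dots,v_n)$.
\item If $u\le v$ in $\FF(D)$ and $(dd^cu)^n=(dd^cv)^n$, then $u=v$.
\end{enumerate}
\end{proposition}

By (3), the $n$-th roots of residual masses and of total masses are subadditive. By (2) and (4), \emph{$L$ is continuous along increasing sequences}, since the mass of the compact set $\{0\}$ is upper semicontinuous under weak convergence.

\subsection{Green functions}\label{green}

Following \cite{R06}, set
\[
G_\vp=\bigl(\sup\{h\in\PSH(D): h\le0,\ h\le\vp+O(1)\text{ near }0\}\bigr)^*,
\]
where $*$ is upper semicontinuous regularization. For an ideal $\mfa$ of finite colength put $G_\mfa=G_{\log|\mfa|}$. Then $G_\mfa=\log|\mfa|+O(1)$ near $0$ \cite{RS}. The next lemma is standard, cf. \cite{R06}, \cite{ACCH}.

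\begin{lemma}\label{G}
For $\vp\in\EE(D)$, there are $g_j\in\FF(D)$ increasing to $G_\vp$ almost everywhere, with $g_j=\vp+O(1)$ near $0$. We have $L_k(G_\vp)=L_k(\vp)$ for all $k$, and $(dd^cG_\vp)^n=L_n(\vp)\delta_0$.
\end{lemma}

\begin{proof}
Only the germ matters, so assume $\vp\in\FF(D)$. For large $j$, let $g_j$ be the largest negative psh function with $g_j\le\vp+j$ on $B_{1/j}$. Then $g_j\ge\vp$, and $g_j$ is maximal outside $\overline{B}_{1/j}$. Now use continuity along increasing sequences.
\end{proof}

\subsection{Demailly approximation}

Recall that
\[
\vp_m(z)=\frac1m\sup\Bigl\{\log|f(z)|: f\in\OO(D),\ \int_D|f|^2e^{-2m\vp}dV\le1\Bigr\}.
\]
Near $0$ we have $\vp_m=\frac1m\log|\mfb_m|+O(1)$, where $\mfb_m=\JJ(m\vp)_0$. Wherever $\vp^\delta$ is defined,
\begin{equation}\label{dem}
\vp-\frac Cm\le\vp_m\le\vp^\delta+\frac nm\log\frac1\delta+\frac Cm .
\end{equation}
The left inequality is from \cite{D92}. The right one follows from the sub-mean value and Jensen inequalities, which give
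\[
\log|f|\le m\vp^\delta+\tfrac12\log\bigl((|f|^2e^{-2m\vp})*\rho_\delta\bigr).
\]

The ideal $\mfb_m$ has finite colength, since otherwise $(dd^c\vp)^n$ would have uncountably many atoms. Subadditivity \cite{DEL} gives $\mfb_m\subset\mfb_l^{\lfloor m/l\rfloor}$. Hence the limit \eqref{Lambda} exists and equals $\sup_mL_k(\vp_m)$. Note that $\vp\le\psi+O(1)$ implies $\Lambda_k(\vp)\ge\Lambda_k(\psi)$.

Finally, let $\psi$ be a weight with analytic singularities. The generalized Lelong number $u\mapsto L(u,\psi,\dots,\psi)$ is a finite linear combination of generic Lelong numbers along divisors over $0$, and each of these converges under Demailly approximation \cite[Thm.~B and \S5]{BFJ}. Therefore
\begin{equation}\label{bfj}
L(\vp_m,\psi,\dots,\psi)\to L(\vp,\psi,\dots,\psi).
\end{equation}

\section{Green series}

\subsection{Minorants and colon ideals}

By Proposition~\ref{facts} and Lemma~\ref{G}, a Green series belongs to $\FF(D)$ and has total mass at most $(\sum c_ie(\mfa_i)^{1/n})^n$. In particular, the masses of its tails tend to $0$.

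\begin{lemma}\label{minor}
Let $\vp\in\EE(D)$, and let $S$ be a Green series with $S\le G_\vp+O(1)$ near $0$. Then $L_n(\vp)^n\le\Lambda_n(\vp)\,L_n(S)^{n-1}$.
\end{lemma}

\begin{proof}
For a weight $\psi$ with analytic singularities, \eqref{bfj} and Proposition~\ref{facts}~(3) give
\[
L(\vp,\psi,\dots,\psi)\le\Lambda_n(\vp)^{1/n}L_n(\psi)^{1-1/n}.
\]
This applies to finite sums $\sum c_iG_{\mfa_i}$ with rational coefficients, hence with real coefficients by continuity. Since the masses of the tails tend to $0$, multilinearity and Proposition~\ref{facts}~(3) extend it to $\psi=S$. Finally, $L_n(\vp)=L_n(G_\vp)\le L(\vp,S,\dots,S)$ by comparison.
\end{proof}

The case of one-term series already gives \cite[Thm.~1.6]{KR}. For the converse direction we need an algebraic lemma. A bar denotes integral closure.

\begin{lemma}\label{colon}
Let $\mfa\subset\mfb$ be ideals of finite colength and let $\ep>0$. There are an integer $l\ge1$ and an ideal $\mfc$ of finite colength with
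\[
\mfc\,\mfb^l\subset\overline{\mfa^l}\qquad\text{and}\qquad l^{-n}e(\mfc)<e(\mfa)-e(\mfb)+\ep .
\]
\end{lemma}

\begin{proof}
If $\mfb=\OO$, take $l=1$ and $\mfc=\mfa$. Otherwise let $v_1,\dots,v_t$ be the Rees valuations of $\mfa$, so that $\overline{\mfa^l}=\{g: v_i(g)\ge l\,v_i(\mfa)\text{ for all }i\}$. A general linear combination $f$ of generators of $\mfb$ satisfies $v_i(f)=v_i(\mfb)$ for all $i$. Hence $\mfc_l=(\overline{\mfa^l}:f^l)$ satisfies $\mfc_l\mfb^l\subset\overline{\mfa^l}$.

Multiplication by $f^l$ embeds $\OO/\mfc_l$ into $\overline{\mfb^l}/\overline{\mfa^l}$. By the Brian\c con-Skoda theorem, $\mfa^l\subset\overline{\mfa^l}\subset\mfa^{l-n+1}$ for $l\ge n$, and similarly for $\mfb$. Lech's inequality \cite{Le} now yields
\[
e(\mfc_l)\le n!\dim\OO/\mfc_l\le\bigl(e(\mfa)-e(\mfb)\bigr)l^n+O(l^{n-1}).\qedhere
\]
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{A}]
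If Green series $S_j$ increase to $G_\vp$ almost everywhere, then $L_n(S_j)\to L_n(\vp)$. Lemma~\ref{minor} gives $L_n(\vp)\le\Lambda_n(\vp)$.

Conversely, assume strong continuity. Choose integers $m_j\to\infty$, each dividing the next, with $L_n(\vp)-L_n(\vp_{m_j})<2^{-jn}$. Put $H_j=\frac1{m_j}G_{\mfb_{m_j}}$. Then $H_j\ge G_\vp$, and $H_j$ decreases by subadditivity. Its limit has Monge-Amp\`ere measure $L_n(\vp)\delta_0$, so it equals $G_\vp$ by Proposition~\ref{facts}~(5).

Apply Lemma~\ref{colon} to $\mfb_{m_{j+1}}\subset\mfb_{m_j}^{m_{j+1}/m_j}$ with $\ep$ small, and put $h_j=G_\mfc/(l\,m_{j+1})$. Then $L_n(h_j)<2^{-jn}$, and $H_j+h_j\le H_{j+1}+O(1)$ near $0$. By the definition of the Green function, $H_j+h_j\le H_{j+1}$ on $D$. Consequently
\begin{equation}\label{sandwich}
S_j=H_j+R_j,\qquad R_j=\sum_{i\ge j}h_i,
\end{equation}
is an increasing sequence of Green series. Since $R_j\to0$ wherever $R_1$ is finite, $S_j\to G_\vp$ almost everywhere.
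\end{proof}

\begin{corollary}\label{stable}
The class of functions in $\EE(D)$ satisfying Demailly's strong continuity is closed under sums, maxima and increasing limits. Its members satisfy $\Lambda_k(\vp)=L_k(\vp)$ for every $k$.
\end{corollary}

\begin{proof}
Let $\vp$ be in the class. By \eqref{sandwich} we have $H_j+R_j\le G_\vp\le H_j$ with $L_n(R_j)\to0$. Thus $L_k(\vp)\le L_k(H_j+R_j)=L_k(\vp_{m_j})+o(1)$, which is the last assertion.

Let $\vp'$ be another member, with data $H_j'$ and $R_j'$, and let $\diamond$ denote either sum or maximum. The weight $U_j=H_j\diamond H_j'$ has analytic singularities, and
\[
U_j+R_j+R_j'\le G_\vp\diamond G_{\vp'}\le U_j .
\]
The sequences of Lemma~\ref{G} show that $L_n(G_\vp\diamond G_{\vp'})=L_n(\vp\diamond\vp')$. Hence
\[
\Lambda_n(\vp\diamond\vp')\ge\Lambda_n(U_j)=L_n(U_j)\to L_n(\vp\diamond\vp').
\]

Finally, let members $\psi_j$ increase to $\psi$ almost everywhere. Apply Lemma~\ref{minor} to $\psi$ and to Green series increasing to $G_{\psi_j}$. This gives $L_n(\psi)^n\le\Lambda_n(\psi)L_n(\psi_j)^{n-1}$, and we let $j\to\infty$.
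\end{proof}

\begin{example}\label{strict}
Let $D=B$, and let $\lambda_1,\lambda_2,\dots$ be pairwise non-proportional linear forms of norm $1$. The ideal $\mfa_i=(\lambda_i)+\mfm^{2^i}$ has multiplicity $2^{i(n-1)}$, so $S=\sum_i2^{-i}G_{\mfa_i}$ is a Green series. Its partial sums are analytic majorants whose masses tend to $L_n(S)$, so strong continuity holds for $S$. By Corollary~\ref{stable} it holds for the weight
\[
\vp=\max\{S,\,2\log|z|\}.
\]

We claim that $\vp$ does not have sup-analytic singularities. Since $S\ge\sum2^{-i}\log|\lambda_i|$, we have $L_1(\vp)\le1$. Since every $G_{\mfa_j}$ is at most $\log|z|$, we have
\[
\vp\le U_i:=\max\{2^{-i}G_{\mfa_i}+(1-2^{-i})\log|z|,\ 2\log|z|\}.
\]
The weight $U_i$ has analytic singularities, so $G_\vp\le U_i+O(1)$ near $0$, whatever domain is used to define $G_\vp$. On $\{\lambda_i=0\}$ this reads $G_\vp\le(2-2^{-i})\log|z|+O(1)$.

Suppose that $c\log|\mfa|\le G_\vp+O(1)$, and take $f\in\mfa$ of least order. The initial form of $f$ is divisible by only finitely many $\lambda_i$, so $c\ord f\ge2$. Thus all analytic minorants of $G_\vp$ have Lelong number at least $2$, and so do their increasing limits. But $L_1(G_\vp)\le1$.
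\end{example}

\section{Monge-Amp\`ere masses of convolutions}

\subsection{An integral estimate}

The remaining results are local, so after shrinking and dilating we assume $D=B_3$. Let $\KK$ be the set of psh functions $u$ on $B$ with $\vp-A_0\le u\le A_0$. By \eqref{dem} we can fix $A_0\ge1$ so that $\KK$ contains all $\vp_m$. It also contains $\vp^\delta$ for $\delta\le1$.

Fix a smooth function $0\le\chi\le1$ with compact support in $B_{1/2}$, equal to $1$ on $B_{1/4}$. For $0<r<1/4$ put
\[
\ell_r=\tfrac12\log(|z|^2+r^2),\qquad\omega_r=dd^c\ell_r,\qquad I_k(u,r)=\int_r^{1/2}\nu_k(u,t)\frac{dt}t .
\]
Then $I_k(u,r)/\log\frac1r\to L_k(u)$ as $r\to0$. In this subsection, all constants are independent of $r$ and of the functions chosen in $\KK$.

\begin{lemma}\label{unif}
Let each of $u_0,\dots,u_j$ be in $\KK$ or equal to $\ell_r$, and let $\sigma=dd^cu_1\wedge\dots\wedge dd^cu_j\wedge\omega^{n-j}$. Then $\sigma(B_{1/2})\le C$. If $j<n$, then also $\int_{B_{1/2}}|u_0|\,d\sigma\le C$.
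\end{lemma}

\begin{proof}
Choose $\Phi\in\FF(B)$ equal to $\vp+\log|z|-2A_0$ on $B_{3/4}$. Let $\tilde u_i$ be the largest negative psh function on $B$ which is at most $u_i-A_0$ on $B_{3/4}$. Then $\tilde u_i=u_i-A_0$ on $B_{3/4}$, and $\tilde u_i\ge\Phi$. So the total mass of $\tilde u_i$ is at most that of $\Phi$.

Write $\omega=dd^c\beta$ with $\beta=(|z|^2-1)/2\in\FF(B)$. The first bound follows from Proposition~\ref{facts}~(3). So does the second, after an integration by parts which exchanges $\tilde u_0$ with one copy of the bounded function $\beta$.
\end{proof}

In particular, $\nu_k(u,t)\le C$ for $u\in\KK$ and $t\le1/2$.

\begin{proposition}\label{key}
Let $u,v\in\KK$ be bounded, and put
\[
T=\sum_{j=0}^{k-1}(dd^cu)^j\wedge(dd^cv)^{k-1-j},\qquad\mu_r=\chi\,T\wedge\omega_r^{n-k+1}.
\]
Then $\int d\mu_r\le C$, $\int|u|\,d\mu_r\le C\log\frac1r$, and
\begin{equation}\label{keyeq}
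I_k(u,r)-I_k(v,r)=\int(v-u)\,d\mu_r+O(1).
\end{equation}
\end{proposition}

\begin{proof}
The first bound is in Lemma~\ref{unif}. Let $\theta=-\chi\ell_r$. Then $0\le\theta\le\log\frac1r$. The form $dd^c\theta+\chi\omega_r$ is supported in $B_{1/2}$ and lies between $-C\omega$ and $C\omega$. For $w=u$ or $w=v$, integration by parts and Lemma~\ref{unif} give
\begin{equation}\label{ibp}
\int\theta\,dd^cw\wedge T\wedge\omega_r^{n-k}=-\int w\,d\mu_r+O(1).
\end{equation}
The left side is at most $C\log\frac1r$, and $|u|\le2A_0-u$. This proves the second bound.

We have $dd^c(u-v)\wedge T=(dd^cu)^k-(dd^cv)^k$. By \eqref{ibp}, it remains to show that
\[
\int\theta\,d\sigma=I_k(w,r)+O(1),\qquad\text{where }\sigma=(dd^cw)^k\wedge\omega_r^{n-k}.
\]
On $B_{1/2}$ we have $\theta(z)=\int_r^{1/2}\mathbf 1_{\{|z|<t\}}\frac{dt}t+O(1)$. By Stokes' formula,
\[
\sigma(B_t)=\Bigl(\frac{t^2}{t^2+r^2}\Bigr)^{n-k}\nu_k(w,t)=\nu_k(w,t)+O(r^2/t^2).
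\]
Fubini's theorem completes the proof.
\end{proof}

For any $u\in\KK$, weak convergence gives $I_k(\max\{u,-j\},r)\to I_k(u,r)$ as $j\to\infty$. Thus \eqref{keyeq} implies that, for all $u,v\in\KK$ and $A\ge0$,
\begin{equation}\label{comp}
u\le v+A\ \text{ on }B\quad\Longrightarrow\quad I_k(v,r)\le I_k(u,r)+C(A+1).
\end{equation}

\subsection{Polynomial scales}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $N\ge1$ and $\delta=r^N$. By \eqref{dem} and \eqref{comp},
\[
\nu_k(\vp^\delta,r)\log\frac1{2r}\le I_k(\vp^\delta,r)\le I_k(\vp_m,r)+\frac{CN}m\log\frac1r+C,
\]
with $C$ independent of $m$. Divide by $\log\frac1r$, let $r\to0$, and then let $m\to\infty$. We obtain
\[
\limsup_{r\to0}\nu_k(\vp^{r^N},r)\le\Lambda_k(\vp)\qquad\text{for every }N\ge1.
\]

For the lower bound, fix $m$. From now on $A_0$ and $C$ may depend on $m$. Choose a tuple $f$ of polynomials generating $\mfb_m$, with $|f|\ge|z|^\gamma$ for some $\gamma\ge1$. Then $\vp\le\frac1m\log|f|+C$ on $B_2$. As $|f|$ is Lipschitz there, it follows that
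\[
\vp^\delta\le v+C\ \text{ on }B,\qquad\text{where }v=\tfrac1m\log\max\{|f|,\delta\}.
\]
After enlarging $A_0$, we have $v\in\KK$ for all $\delta\le1$.

Let $M=N/\gamma>1$. For $t>r^M$, the function $v$ agrees with $\frac1m\log|f|$ near $\partial B_t$. Hence $\nu_k(v,t)\ge L_k(\vp_m)$ by Stokes' formula. Apply \eqref{comp} at the radius $r^M$, and split the integral at $t=r$:
\[
L_k(\vp_m)\log\frac1{2r^M}\le I_k(\vp^\delta,r^M)+C\le\bigl((M-1)\,\nu_k(\vp^\delta,r)+C\bigr)\log\frac1r .
\]
Therefore
\[
\liminf_{r\to0}\nu_k(\vp^{r^N},r)\ge\frac{M\,L_k(\vp_m)-C}{M-1}.
\]
Let $N\to\infty$, and then $m\to\infty$.
\end{proof}

\section{Sobolev singularities}

Throughout this section, $d=k-1\ge1$.

\subsection{Above the threshold}

As in the H\"older case \cite[Lem.~5.10]{BFJ}, we use \eqref{dem} with a radius $\delta$ depending on the point. The new observation is that in \eqref{keyeq} it suffices to control the error on most slices of complex dimension $d$.

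Put $q=n-d$. For $J\subset\{1,\dots,n\}$ with $q$ elements, let $\pi_J:\CC^n\to\CC^q$ be the coordinate projection. For a function $h$ on $\CC^n$, put $h_J(w)=\sup_{\pi_J^{-1}(w)}|h|$.

\begin{lemma}\label{LP}
Let $f\in W^{s,p}(\CC^n)$, with $sp>2d$, be psh on $B_2$. There are $\alpha>0$ and a lower semicontinuous function $g:\CC^n\to[1,\infty]$ such that every $g_J$ is locally integrable and
\[
f*\rho_{2^{-i}}\le f+2^{-\alpha i}g\qquad\text{on }B\cap\{g<\infty\},\ \text{for all }i\ge0 .
\]
\end{lemma}

\begin{proof}
The norm $\|h\|=\sum_J\|h_J\|_{L^p(\CC^q)}$ is translation invariant. Let $f=\sum_{j\ge0}f_j$ be a Littlewood-Paley decomposition. Thus $f_j$ has frequencies $O(2^j)$, and $\|f_j\|_{L^p}\le C2^{-js}$. Put $\kappa=s-2d/p>0$ and $\alpha=\frac13\min\{\kappa,1\}$. Bernstein's inequality in the $2d$ real variables of the fibers gives
\[
\|f_j\|\le C2^{-j\kappa},\qquad\|\nabla f_j\|\le C2^{j-j\kappa}.
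\]
Hence
\[
\|f_j*\rho_\delta-f_j\|\le C\min\{1,2^j\delta\}\,2^{-j\kappa}\le C\delta^{2\alpha}2^{-j(\kappa-2\alpha)}.
\]
Summing over $j$, we see that the continuous function $\Delta_i=f*\rho_{2^{-i}}-f*\rho_{2^{-i-1}}$ satisfies $\|\Delta_i\|\le C2^{-2\alpha i}$. Take $g=1+\sum_{i\ge0}2^{\alpha i}|\Delta_i|$, so that $\|g-1\|<\infty$. Since $f$ is psh, $f*\rho_\delta\to f$ at every point of $B$. The inequality follows by telescoping.
\end{proof}

\begin{lemma}\label{logg}
For this function $g$, the measures of Proposition~\ref{key} satisfy $\int\log g\,d\mu_r\le C\log\frac1r$, with $C$ independent of $u$, $v$ and $r$.
\end{lemma}

\begin{proof}
Let $h>0$ be smooth on the closed unit ball of $\CC^q$. The psh solution of $(dd^c\psi)^q=h\,dV$ with zero boundary values is smooth \cite{CKNS} and satisfies $\|\psi\|_\infty^q\le C\|h\|_{L^2}$ \cite{CP}. By the Chern-Levine-Nirenberg inequality and Lemma~\ref{unif},
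\[
\int\chi\,T\wedge\pi_J^*(h\,dV)\le C\|\psi\|_\infty^q\int_{B_{1/2}}T\wedge\omega^q\le C\|h\|_{L^2}.
\]
Let $h$ increase to the lower semicontinuous function $g_J^{1/2}\in L^2$, and sum over $J$. This gives $\int\chi\,g^{1/2}\,T\wedge\omega^q\le C$. Since $\omega_r\le r^{-2}\omega$, we get $\int g^{1/2}d\mu_r\le Cr^{-2n}$. Now integrate the elementary inequality
\[
\log g\le4n\log\tfrac1r+2r^{2n}g^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C} (1)]
Suppose first that $e^{c\vp}\in W^{s,p}$ near $0$. After a dilation and a cutoff, Lemma~\ref{LP} applies to a function equal to $e^{c\vp}$ on $B_2$. For $j\ge1$ put $u=\max\{\vp,-j\}$ and $v=\max\{\vp_m,-j\}$.

At a point of $B$ where $g<\infty$, let $i\ge0$ be the least integer with $2^{-\alpha i}g\le e^{cu}$, and let $\delta=2^{-i}$. By Jensen's inequality and the choice of $i$, at this point
\[
\vp^\delta\le\frac1c\log(e^{c\vp}*\rho_\delta)\le u+\frac{\log2}c,\qquad\log\frac1\delta\le\frac{\log g+c|u|}\alpha+\log2 .
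\]
Together with \eqref{dem} and $u\ge-j$, this gives
\begin{equation}\label{point}
v-u\le\frac Cm\bigl(\log g+|u|\bigr)+C\qquad\text{on }B,
\end{equation}
with $C$ independent of $j$ and $m$. If instead $\vp\in W^{s,p}$, apply Lemma~\ref{LP} to $\vp$ and take the least $i$ with $2^{-\alpha i}g\le1$. This again gives \eqref{point}.

By Proposition~\ref{key} and Lemma~\ref{logg}, we conclude that
\[
I_k(u,r)-I_k(v,r)\le\frac Cm\log\frac1r+C .
\]
Let $j\to\infty$, divide by $\log\frac1r$, and let $r\to0$.
\end{proof}

\subsection{At the threshold}\label{sharp}

For a psh weight $u$ which is smooth outside $0$, put
\[
[u]=\sum_{l=1}^{2d}|\nabla^lu|^{2d/l}.
\]
Suppose that $[u]$ is integrable near $0$. A point is removable for Sobolev functions, so $u\in W^{l,2d/l}$ for $1\le l\le2d$. Also $|\nabla^le^u|\le C[u]^{l/2d}$, so $e^u\in L^\infty\cap W^{2d,1}$. Since $2d\ge2$, the Gagliardo-Nirenberg inequality \cite[Thm.~1]{BM} gives $L^\infty\cap W^{2d,1}\subset W^{2d/p,\,p}$ for $1\le p<\infty$. Thus $e^u\in W^{s,p}$ whenever $sp\le2d$. Theorem~\ref{C}~(2) therefore follows from the next two propositions.

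Let $\widetilde\max$ be the regularized maximum \cite[I.5.18]{DX}. It is smooth, convex and nondecreasing, has bounded derivatives of all positive orders, and lies between $\max$ and $\max+1$. An argument which is more than $2$ below the largest one can be omitted.

Our first example is a smooth variant of the construction in \cite{Li}.

\begin{proposition}\label{ex1}
For $2\le k\le n$, there is a psh weight $\vp\ge2\log|z|$, smooth outside $0$, such that $[\vp]$ is integrable near $0$, $\Lambda_k(\vp)\le1$ and $L_k(\vp)\ge2$.
\end{proposition}

\begin{proof}
Let $\ep_j=\exp(-8^j)$. Let $\mu$ be the probability measure on the Cantor set $K=\{\sum_{j\ge1}a_j\ep_j: a_j\in\{0,1\}\}$ for which the digits are independent and uniform. On $\CC^2$ put
\[
H(x,\eta)=\int\log|\eta-ax|\,d\mu(a).
\]
Write $z=(x,y,z'')\in\CC\times\CC^d\times\CC^{n-k}$ and $z'=(x,y)$. Define
\[
\vp=\widetilde\max\{H(x,y_1),\dots,H(x,y_d),\,2\log|z|\}.
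\]

\emph{Regularity.} Let $t=\dist(\eta,xK)=|\eta-ax|$, with $a\in K$. The points $b\in K$ whose digits first differ from those of $a$ at place $j$ have total measure $2^{-j}$. For them, $|\eta-bx|$ is uniformly comparable to $\max\{t,\ep_j|x|\}$. Hence
\[
H(x,\eta)=F_x(t)+O(1),\qquad F_x(t)=\sum_{j\ge1}2^{-j}\log\max\{t,\ep_j|x|\}.
\]
So $H=-\infty$ where $t=0$. Elsewhere $H$ is pluriharmonic, with $|\nabla^lH|\le Ct^{-l}$. It follows that $\vp$ is smooth outside $0$.

Consider a point of $B_{1/2}$ with $x\ne0$. Put $\tau=\log\frac1{|x|}$, $t_i=\dist(y_i,xK)$ and $t_*=\max_it_i$. If the $i$-th argument of $\widetilde\max$ is within $2$ of the largest, then for a fixed constant $C_1$,
\begin{equation}\label{active}
F_x(t_i)\ge\max\{F_x(t_*),-2\tau\}-C_1 .
\end{equation}
Let $h\ge1$ be the least integer with $4^h>\tau+C_1$, so that $2^h\le C\sqrt\tau$. Since $F_x(\ep_h|x|)\le-\tau-4^h$, inequality \eqref{active} forces $t_i>\ep_h|x|$. Then $2^{-h}\log(t_*/t_i)\le F_x(t_*)-F_x(t_i)\le C_1$, so $t_i\ge t_*e^{-C\sqrt\tau}$. By the chain rule,
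\[
[\vp]\le C|z|^{-2d}+e^{C\sqrt\tau}\,t_*^{-2d}\,\mathbf 1_{\{t_*>\ep_h|x|\}} .
\]

The set $xK$ is covered by $2^h$ discs of radius $\ep_h|x|$. So for $t\ge\ep_h|x|$, the set $\{y:t_*\le t\}$ has volume at most $C2^{hd}t^{2d}$. Summing over dyadic values of $t$, the integral in $y$ of the last term is at most $Ce^{C\sqrt\tau}2^{hd}(8^h+\tau)$. This is $O(1/|x|)$, so $[\vp]$ is integrable on $B_{1/2}$.

\emph{Multiplier ideals.} Since $\mu$ has no atoms, the function $U(z')=\max_iH(x,y_i)$ has zero Lelong numbers on $\CC^k\setminus\{0\}$. By Skoda's theorem, $|z'|^{2m}e^{-2mU}$ is locally integrable there. Being homogeneous of degree $0$, it is also integrable near $0$. Hence $\JJ(m\vp)_0\supset(z')^m+\mfm^{2m}$, and
\[
L_k(\vp_m)\le L_k\bigl(\log(|z'|+|z|^2)\bigr)=1 .
\]

\emph{Mass.} Define $H^{(j)}$ and $\vp^{(j)}$ in the same way, using the uniform measure on the $2^j$ points of $K$ whose digits vanish after place $j$. Then $H^{(j)}=2^{-j}\log|Q_j|$, where $Q_j(x,\eta)$ is homogeneous of degree $2^j$ and monic in $\eta$. The number $L_k(\vp^{(j)})$ is the residual mass of the restriction to a general $k$-plane through $0$. On this plane $(x,y)$ are coordinates, and the singularity is that of
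\[
2^{-j}\log\bigl|\bigl(Q_j(x,y_1),\dots,Q_j(x,y_d),\,x^{2^{j+1}}\bigr)\bigr| .
\]
By B\'ezout's theorem, $L_k(\vp^{(j)})=2$.

The functions $H^{(j)}$ tend to $H$ in $L^1_{\rm loc}$, and smoothly where $H$ is finite. By Hartogs' lemma they are uniformly very negative, for large $j$, near any point where $H=-\infty$. So $\vp^{(j)}\to\vp$ smoothly outside $0$. Stokes' formula gives $\nu_k(\vp,r)=\lim_j\nu_k(\vp^{(j)},r)\ge2$ for all $r$.
\end{proof}

The second example uses an $n$-dimensional form of the quadratic map of \cite{LX}. We glue its iterates at widely separated scales, which keeps the derivatives under control.

\begin{proposition}\label{ex2}
Let $k=n$. There is a psh weight $\vp$, smooth outside $0$, such that $[\vp]$ is integrable near $0$ and $L_1(\vp)=0<L_n(\vp)$.
\end{proposition}

\begin{proof}
For $Z=(w,y)\in\CC^d\times\CC$ put
\[
P(Z)=(w_1+y^2,\ w_2+w_1^2,\ \dots,\ w_d+w_{d-1}^2,\ w_d^2).
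\]
Then $P^{-1}(0)=\{0\}$, and $|P|$ is comparable to $|Z|^2$ for $|Z|\ge1$. So $P$ has local degree $2^n$ at $0$. Given $0<\lambda<1/2$, take $A$ large and set $\Phi=\lambda\log|P|+A$ for $|Z|\le2$, and $\Phi=\widetilde\max\{\lambda\log|P|+A,\log|Z|\}$ for $|Z|\ge1$. This function is psh, smooth outside $0$, and equal to $\log|Z|$ for $|Z|\ge R$, for some $R$.

\emph{One step.} Call a psh function $u$ on $B$ \emph{admissible} if it is smooth outside $0$ and equals $c\log|F|+c'$ near $0$, where $c>0$ and $F=(W,Y)$ is a finite holomorphic germ $(\CC^n,0)\to(\CC^d\times\CC,0)$ with $W$ a submersion. For small $\ep>0$, the set $E_\ep=\{|F|\le R\ep\}$ is a compact neighborhood of $0$, which shrinks to $\{0\}$ as $\ep\to0$. Define
\[
u_\ep=c\,\Phi(F/\ep)+c\log\ep+c'\ \text{ on }E_\ep,\qquad u_\ep=u\ \text{ elsewhere}.
\]
Then $u_\ep$ is admissible, with the germ $P(F/\ep)$ in place of $F$, and
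\[
L_1(u_\ep)=\lambda L_1(u),\qquad L_n(u_\ep)=(2\lambda)^nL_n(u).
\]

We claim that $\int_{E_\ep}[u_\ep]\,dV\to0$ as $\ep\to0$. The constants below are independent of $\ep$. Since $|\nabla^l\Phi|\le C|P|^{-l}$ for $|Z|\le R$, on $E_\ep$ we have
\[
[u_\ep]\le C\ep^{-2d}|P(F/\ep)|^{-2d}.
\]
Complete $W$ to local coordinates $(W,x)$. Fix $x\ne0$ and substitute $W=\ep w$, which cancels the factor $\ep^{-2d}$. Then $F/\ep=Z(w)=(w,y(w))$, where $y(w)=Y(\ep w,x)/\ep$ is Lipschitz on $\{|w|\le R\}$, uniformly in $\ep$ and $x$.

On the set where $|Z(w)|$ is below a small fixed constant, the first $d$ components of $P(Z(w))$ differ from $w$ by a $\frac12$-Lipschitz map. As $P$ vanishes only at $0$, it follows that $\{w:|Z(w)|\le R,\ |P(Z(w))|\le t\}$ has diameter at most $Ct$ for all $t>0$. Moreover, the \L ojasiewicz inequalities for $P$ and $F$ give $|P(F/\ep)|\ge C^{-1}|x|^\gamma$ on $E_\ep$, for a fixed $\gamma$. Summing over dyadic $t$, the integral of $[u_\ep]$ over the slice of $E_\ep$ is at most $C\log\frac1{|x|}$. Since $x$ ranges in a disc shrinking to $0$, the claim follows.

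\emph{Iteration.} Choose $\lambda_j<1/2$ with $\prod_j2\lambda_j>0$. Start from $u_0=\log|z|$, and obtain $u_j$ from $u_{j-1}$ by the step above with $\lambda=\lambda_j$. Let $E_j$ be the set where the modification is made. Since $L_1(u_j)\le2^{-j}$, we can choose the parameters $\ep$ and radii $1=r_0>r_1>\cdots\to0$ inductively so that
\[
E_j\subset B_{r_{j-1}/2},\qquad\int_{E_j}[u_j]\,dV\le2^{-j},\qquad\nu_1(u_j,r_j)\le2^{1-j}.
\]

The $u_j$ are negative by the maximum principle, and the sequence is locally stationary on $B\setminus\{0\}$. Its limit extends to a psh weight $\vp$, smooth outside $0$. By Fatou's lemma, $\int_B[\vp]\,dV\le\int_B[u_0]\,dV+1<\infty$.

Since $\vp=u_j$ near $\partial B_{r_j}$, Stokes' formula gives
\[
\nu_1(\vp,r_j)\le2^{1-j},\qquad\nu_n(\vp,r_j)\ge L_n(u_j)\ge\prod_i(2\lambda_i)^n>0 .
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\end{document}
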